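\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}

\title{A Sharp Counting Version of the Density Hales--Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c_{n,k}$ be the maximum size of a subset of $\{1,\dots,k\}^n$ with no combinatorial line. For $k=2$ these sets are the antichains, and Kleitman proved that there are $2^{(1+o(1))c_{n,2}}$ of them. For $k\geq3$, where the order of magnitude of $c_{n,k}$ is unknown, we show that the number of line-free sets is $2^{O(c_{n,k})}$ for all $n$, and $2^{(1+o(1))c_{n,k}}$ for all $n$ in a set of logarithmic density one. The sharp estimate is an instance of a general theorem. It holds for every family of forbidden configurations of bounded size which is preserved by embedding a cube as a face of a larger cube, provided that the extremal density is $n^{-o(1)}$. A parallel theorem for grids covers every pattern of at least three points in the Multidimensional Szemer\'edi Theorem. We also describe a typical set avoiding the configurations. The proofs combine supersaturation with an iterated use of hypergraph containers.
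\end{abstract}

\section{Introduction}

Many density theorems of Ramsey theory are consequences of a single statement about words. Write $[k]:=\{1,\dots,k\}$. A \emph{combinatorial line} in $[k]^n$ is a set $\{w(1),\dots,w(k)\}$, where $w$ is a word of length $n$ over $[k]\cup\{*\}$ with at least one $*$, and $w(i)$ is obtained by replacing each $*$ with $i$. Let $c_{n,k}$ be the largest size of a \emph{line-free} subset of $[k]^n$.

\begin{thm}[Density Hales--Jewett Theorem~\cite{FK91}; see also~\cite{Polymath}]\label{thm:DHJ}
For every $k\geq2$, we have $c_{n,k}=o(k^n)$.
\end{thm}

This implies Szemer\'edi's Theorem~\cite{Sz} and its multidimensional extension~\cite{FK78}. To state them, let $X\subseteq\N^d$ be finite. A \emph{copy} of $X$ is a set $b+\lambda X$ with $b\in\R^d$ and $\lambda>0$, and $r_X(n)$ is the largest size of a subset of $[n]^d$ which is \emph{$X$-free}, meaning that it contains no copy of $X$. Then $r_X(n)=o(n^d)$. For $X=[k]$ we write $r_k(n)$.

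We are concerned with the number of sets that avoid such configurations. Every subset of an extremal set does so, and Cameron and Erd\H{o}s asked whether, for arithmetic progressions, this already gives the right exponent.

\begin{ques}[Cameron and Erd\H{o}s~\cite{CE}]\label{ques:CE}
Are there $2^{(1+o(1))r_k(n)}$ subsets of $[n]$ with no $k$-term arithmetic progression?
\end{ques}

Balogh, Liu, and Sharifzadeh~\cite{BLS} obtained the bound $2^{O(r_k(n))}$ for infinitely many $n$. This was extended to corners by Kim~\cite{Kim}, and to every $X$ with $|X|\geq3$ by Behague, Hyde, Morrison, Noel, and Wright~\cite{BHMNW}, whose paper is our starting point. Morris, Ortega, and Ru\'e~\cite{MOR}, who also forbid negative dilates of $X$, proved such a bound for all $n$. When $|X|\geq5$, they obtained the constant $1+o(1)$ for infinitely many $n$. For progressions, the strongest result on the sharp constant that we know of is the following. A set $N\subseteq\N$ has \emph{logarithmic density one} if $\sum_{n\in N,\,n\leq x}1/n=(1+o(1))\log x$.

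\begin{thm}[{Yang~\cite[Theorem~5.2]{Yang}}]\label{thm:Yang}
For every $k\geq3$, the estimate in Question~\ref{ques:CE} holds as $n\to\infty$ through a set of logarithmic density one.
\end{thm}

Let $a_{n,k}$ be the number of line-free subsets of $[k]^n$. The line-free subsets of $[2]^n$ are the antichains, so estimating $a_{n,2}$ is Dedekind's problem, and Kleitman~\cite{Kleitman} showed that $\log_2a_{n,2}=(1+o(1))c_{n,2}$. In that case Sperner's Theorem gives $c_{n,2}$ exactly. For $k\geq3$, constructions of Behrend type give $c_{n,k}\geq k^nn^{-o(1)}$ (see~\cite{PolymathMoser}), and the known upper bounds are very far from them. Our main result counts line-free sets in spite of this gap.

\begin{thm}\label{thm:main}
For every $k\geq3$ there is a constant $C$ such that, for all $1\leq m\leq n$,
\begin{equation}\label{eq:main}
c_{n,k}\leq\log_2a_{n,k}\leq\left(1+C\left(\frac mn\right)^{1/(12k)}\right)k^{n-m}c_{m,k}.
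\end{equation}
In particular, $a_{n,k}=2^{O(c_{n,k})}$ for all $n$. Moreover, for all $n$ in a set of logarithmic density one,
\begin{equation}\label{eq:sharp}
\log_2a_{n,k}=\left(1+O\left(\frac{(\log\log n)^2}{\sqrt{\log n}}\right)\right)c_{n,k}.
\end{equation}
\end{thm}

The same proof applies in the setting of~\cite{BHMNW}.

\begin{thm}\label{thm:grid}
Let $X\subseteq\N^d$ be finite with $|X|\geq3$. The number of $X$-free subsets of $[n]^d$ is $2^{O(r_X(n))}$ for all $n$, and $2^{(1+o(1))r_X(n)}$ on a set of logarithmic density one, with the error term of~\eqref{eq:sharp}.
\end{thm}

The constant $1+o(1)$ turns out not to depend on any arithmetic structure. By a \emph{pattern} we mean a sequence of hypergraphs $\cH_n$, with vertex sets $V_n$, whose edges have between $2$ and $s$ vertices for some fixed $s$, and which is of one of the following two kinds.
\begin{itemize}
\item In a \emph{cube pattern}, $V_n=[k]^n$ for a fixed $k\geq2$, and every \emph{face embedding} $[k]^m\to[k]^n$ sends edges of $\cH_m$ to edges of $\cH_n$. A face embedding writes its input, in order, in $m$ given positions, and fills the other positions with fixed letters.
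\item In a \emph{grid pattern}, $V_n=[n]^d$, and the edges are the members of $\mathcal F$ that lie in $V_n$. Here $\mathcal F$ is a fixed family of subsets of $\Z^d$ which is closed under the maps $x\mapsto b+qx$ with $b\in\Z^d$ and $q\in\N$.
\end{itemize}
A set is \emph{independent} if it contains no edge. Let $r(n)$ be the largest size of an independent set of $\cH_n$, let $a(n)$ be the number of independent sets, and let $\delta(n):=r(n)/|V_n|$.

\begin{thm}\label{thm:general}
Consider a cube pattern with $\delta(n)=n^{-o(1)}$, or a grid pattern with $\delta(n)=n^{-o(1/\log\log n)}$. The following hold as $n\to\infty$ through a set of logarithmic density one.
\begin{enumerate}[(a)]
\item $a(n)=2^{(1+o(1))r(n)}$.
\item All but $o(a(n))$ independent sets $A$ have size $(1/2+o(1))r(n)$ and satisfy $|A\setminus B|=o(r(n))$ for some independent set $B$ of size $(1-o(1))r(n)$.
\end{enumerate}
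\end{thm}

For example, Theorem~\ref{thm:general} applies to combinatorial subspaces of any fixed dimension when $k\geq3$, since line-free sets avoid them. It also applies to translation-invariant linear systems with $\delta(n)\geq\exp(-O((\log n)^\alpha))$ for any $\alpha<1$. For these systems, part~(a) was proved in~\cite{MOR} for $\alpha<1/2$ and infinitely many $n$. Some lower bound on $\delta(n)$ is needed, since (a) fails for Sidon sets~\cite{ST,Yang}.

We do not remove the exceptional set, so Question~\ref{ques:CE} remains open as stated. Removing it would also say something about the extremal numbers themselves. If $A\subseteq[k]^n$ is line-free, then choosing a proper subset of $\{x\}\times[k]$ for each $x\in A$ gives a line-free set, and so $a_{n+1,k}\geq(2^k-1)^{c_{n,k}}$. Thus~\eqref{eq:sharp} for all $n$ would imply that $\liminf c_{n+1,k}/c_{n,k}\geq\log_2(2^k-1)$, which we cannot prove.

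Like the papers above, we use the container method of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The idea of comparing $r(n)$ with the extremal number at a smaller scale, for well-chosen $n$, comes from~\cite{BLS}. Shrinking containers in many steps goes back to Morris and Saxton~\cite{MS}, and was used with unknown extremal numbers in~\cite{FMS,MOR}. The cube presents a particular difficulty. A typical word lies in exponentially many lines, whereas the natural small substructures, the faces, only separate two words with probability about $1-m/n$. We therefore do not count forbidden configurations. We ask whether they can all be met by the edges of a graph of small maximum degree. Sets for which this is possible are hardly larger than extremal sets at a nearby scale. Any larger set carries a linear hypergraph to which the container lemma applies, whatever the codegrees of the pattern.

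Section~\ref{sect:supersat} contains supersaturation lemmas that hold for all $n$. Section~\ref{sect:stronger} sharpens them on a set of logarithmic density one, and Section~\ref{sect:main} builds the containers and proves the theorems. Logarithms are natural unless a base is shown, and implied constants may depend on the pattern.

\section{Supersaturation lemmas}\label{sect:supersat}

Let $\cH$ be a hypergraph and let $D\geq1$ be real. We call $S\subseteq V(\cH)$ \emph{$D$-sparse} if there is a graph $G$ on $S$, of maximum degree at most $D$, such that every edge of $\cH$ inside $S$ contains an edge of $G$. We call $G$ a \emph{witness}; it has at most $D|S|/2$ edges. Let $r^{(D)}(\cH)$ be the largest size of a $D$-sparse set, and for a pattern write $r^{(D)}(n):=r^{(D)}(\cH_n)$. Our supersaturation results are upper bounds on this quantity.

\begin{lem}\label{lem:faces}
For every cube pattern, if $D\geq1$ and $1\leq m\leq n/D^2$, then
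\[r^{(D)}(n)\leq\left(1+\frac1D\right)\delta(m)k^n.\]
\end{lem}

\begin{proof}
Let $S$ be $D$-sparse with witness $G$. Choose a uniformly random $m$-set $I\subseteq[n]$ and uniformly random letters for the positions outside $I$. Let $F$ be the image of the resulting face embedding. Conditioned on $I$, each word lies in $F$ with probability $k^{m-n}$. Two distinct words can both lie in $F$ only if $I$ contains the first position where they differ, so they do so with probability at most $(m/n)k^{m-n}$.

Delete from $S\cap F$ one end of each edge of $G$ that lies in $F$. The remaining set is independent, and so is its preimage in $[k]^m$. Taking expectations gives
\[r(m)\geq k^{m-n}|S|\left(1-\frac{Dm}{2n}\right)\geq k^{m-n}|S|\left(1-\frac1{2D}\right).\]
The lemma follows because $(1-1/(2D))^{-1}\leq1+1/D$.
\end{proof}

In a grid we replace faces by subgrids with a prime step, as in~\cite{BLS,BHMNW}.

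\begin{lem}\label{lem:primes}
For every grid pattern, if $D\geq1$ and $1\leq m\leq n/(72dD^5\log_2^2(2n))$, then
\[r^{(D)}(n)\leq\left(1+\frac1D\right)\delta(m)n^d.\]
\end{lem}

\begin{proof}
Let $S$ be $D$-sparse with witness $G$, and let $\ell:=\lceil2D^2\log_2(2n)\rceil$, so that $2\leq\ell\leq3D^2\log_2(2n)$. The first $\ell$ primes are all at most $\ell^2$. Two distinct points of $[n]^d$ are congruent modulo at most $\log_2n$ primes. Hence there is a prime $q\leq\ell^2$ such that at most
\[\frac{D|S|}2\cdot\frac{\log_2n}\ell\leq\frac{|S|}{4D}\]
edges of $G$ have ends that are congruent modulo $q$. Delete one end of each of them, and call the remaining set $S'$. No edge of $\cH_n$ inside $S'$ lies in a single residue class. Therefore $S'$ has at most $r(m)$ points in each set $b+q[m]^d$ with $b\in\Z^d$.

We can cover $[n]^d$ with $(q\lceil n/(qm)\rceil)^d\leq(n/m+q)^d$ such sets. As $qm/n\leq1/(8dD)$, we obtain
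\[\left(1-\frac1{4D}\right)|S|\leq|S'|\leq\left(1+\frac{qm}n\right)^d\delta(m)n^d\leq\left(1+\frac1{4D}\right)\delta(m)n^d,\]
which implies the claim.
\end{proof}

For lines and for copies of $X$, we can also compare $r^{(D)}(n)$ directly with $r(n)$. Given an integer $K\geq2$, a \emph{$K$-convex equation} is an equation $ax+bz=(a+b)y$ in which $a$ and $b$ are positive integers with $a+b\leq K$. The following form of Behrend's construction~\cite{Behrend} is proved in Appendix~\ref{app}. We write $\T:=\R/\Z$.

\begin{lem}\label{lem:Behrend}
For every $K\geq2$ there is $c>0$ such that the following hold for all integers $Q\geq2$.
\begin{enumerate}[(a)]
\item Some $B_0\subseteq[Q]$ with $|B_0|\geq Q\exp(-c\sqrt{\log Q})$ contains only constant solutions of $K$-convex equations.
\item There are disjoint arcs in $\T$, each of length at most $1/Q$, whose union $B$ has measure at least $\exp(-c\sqrt{\log Q})$, such that every solution in $B$ of a $K$-convex equation lies in one arc.
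\end{enumerate}
\end{lem}

We pull this set back along a random dilation. Similar uses of random maps appear in the work of Erd\H{o}s~\cite{Erdos} on sum-free subsets and of Coppersmith and Winograd~\cite{CW} on matrix multiplication.

\begin{lem}\label{lem:hash}
Suppose that the edges of $\cH_n$ are the combinatorial lines in $[k]^n$, where $k\geq3$, or the copies of $X$ in $[n]^d$, where $|X|\geq3$. There is a constant $c'$ such that
\begin{enumerate}[(a)]
\item $\delta(n)\geq\exp(-c'\sqrt{\log(2n)})$ for all $n$, and
\item $r^{(D)}(n)\leq\exp(c'\sqrt{\log(2D)})\,r(n)$ for all $n$ and all $D\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\pi\colon V_n\to\Z$ to be the sum of the letters in the first case, and a fixed integer linear form that is injective on $X$ in the second. Then $\pi$ is injective on every edge. Moreover, there is a constant $K$ such that any three values of $\pi$ on an edge, in increasing order, satisfy a $K$-convex equation.

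The image of $\pi$ lies in an interval of $Q=O(n)$ integers, where $Q\geq2$. Take $B_0\subseteq[Q]$ from Lemma~\ref{lem:Behrend}(a). Each integer lies in $|B_0|$ translates of $B_0$, and fewer than $2Q$ translates meet the interval. So the preimage of some translate has density at least $|B_0|/(2Q)$ in $V_n$. This preimage is independent, which proves (a).

For (b), let $S$ be $D$-sparse with witness $G$. We may assume that each edge of $G$ lies in an edge of $\cH_n$, so $\pi$ takes different values on its ends. Take $B\subseteq\T$ from Lemma~\ref{lem:Behrend}(b) with $Q=\lceil D\rceil+1$, and let $\mu$ be its measure. Choose $u,v\in\T$ independently and uniformly, and put $h(x):=u+\pi(x)v$. For each edge $xy$ of $G$, the pair $(h(x),h(y))$ is uniform on $\T^2$. Hence both values lie in the same arc of $B$ with probability at most $\mu/Q$.

From $S\cap h^{-1}(B)$, delete one end of each edge of $G$ that is mapped into a single arc. If an edge of $\cH_n$ is contained in $S\cap h^{-1}(B)$, then any three of its vertices are mapped into a single arc, and so all of them are. This edge contains an edge of $G$, so it loses a vertex. The remaining set is therefore independent, and its expected size is at least
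\[\mu|S|-\frac{D|S|}2\cdot\frac\mu Q\geq\frac{\mu|S|}2.\]
Thus $|S|\leq2r(n)/\mu$, as required.
\end{proof}

\section{Stronger supersaturation on a set of logarithmic density one}\label{sect:stronger}

Lemmas~\ref{lem:faces} and~\ref{lem:primes} are most useful when $\delta(m)$ is close to $\delta(n)$. In this section we find many $n$ for which the ratio of these densities is controlled for all smaller $m$ at once. The tool is a discrete form of the rising sun lemma of Riesz.

\begin{lem}\label{lem:sequence}
Let $(g_j)_{j\in\Z}$ be non-negative and non-decreasing, and let $\theta>0$. Call $j$ \emph{$\theta$-bad} if $g_j-g_{j-u}>\theta u$ for some integer $u\geq1$. Then, for every $J$, at most $g_J/\theta$ integers $j\leq J$ are $\theta$-bad.
\end{lem}

\begin{proof}
Let $j_1\leq J$ be the largest bad integer, and let $u_1$ be a corresponding value of $u$. Let $j_2$ be the largest bad integer that is at most $j_1-u_1$, and continue in this way. The intervals $(j_i-u_i,j_i]$ are disjoint, so
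\[\theta\sum_iu_i\leq\sum_i(g_{j_i}-g_{j_i-u_i})\leq g_J.\]
In particular, the process stops. When it does, the intervals contain every bad integer up to $J$, and they contain $\sum_iu_i$ integers in total.
\end{proof}

Fix a pattern. Let $L(n):=1$ if it is a cube pattern, and $L(n):=72d\log_2^2(2n)$ if it is a grid pattern. From now on,
\[g_j:=\max_{1\leq m\leq2^j}\log_2\frac1{\delta(m)}\quad\text{for }j\geq0,\qquad g_j:=0\quad\text{for }j<0.\]

\begin{lem}\label{lem:stronger}
Let $(\theta_j)_{j\geq1}$ be positive and eventually non-increasing, and suppose that $g_j=o(j\theta_j)$. There is a set $N$ of logarithmic density one such that, for all $n\in N$ and all $D\geq1$,
\begin{equation}\label{eq:stronger}
r^{(D)}(n)\leq\left(1+\frac1D\right)\left(4D^5L(n)\right)^{\theta_j}r(n),\qquad\text{where }j=\lceil\log_2n\rceil.
\end{equation}
\end{lem}

\begin{proof}
Let $N$ consist of those $n\geq2$ for which $j=\lceil\log_2n\rceil$ is not $\theta_j$-bad. With boundedly many exceptions, each $\theta_j$-bad $j\leq J$ is also $\theta_J$-bad. By Lemma~\ref{lem:sequence}, there are at most $O(1)+g_J/\theta_J=o(J)$ such $j$. Each block $(2^{j-1},2^j]$ contributes at most $1$ to the harmonic series, so $N$ has logarithmic density one.

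Let $n\in N$ and $u:=1+\lceil\log_2(D^5L(n))\rceil$, so that $2^{j-u}\leq n/(D^5L(n))$. We claim that
\[r^{(D)}(n)\leq\left(1+\frac1D\right)2^{-g_{j-u}}|V_n|.\]
This is trivial if $j-u<0$. Otherwise, apply Lemma~\ref{lem:faces} or Lemma~\ref{lem:primes} with a value of $m$ that attains the maximum defining $g_{j-u}$. On the other hand, $r(n)\geq2^{-g_j}|V_n|$. Since
\[g_j-g_{j-u}\leq\theta_ju\leq\theta_j\log_2(4D^5L(n)),\]
we obtain~\eqref{eq:stronger}.
\end{proof}

\section{Main result}\label{sect:main}

We use the container lemma in the form quoted in~\cite{BHMNW}. For a $q$-uniform hypergraph $\cL$, let $\bar d(\cL)$ be its average degree and let $\Delta_i(\cL)$ be the largest number of edges containing a given set of $i$ vertices. Put
\[\Delta(\cL,\tau):=2^{\binom q2-1}\sum_{i=2}^q2^{-\binom{i-1}2}\frac{\Delta_i(\cL)}{\tau^{i-1}\bar d(\cL)}.\]

\begin{thm}[Saxton and Thomason~\cite{ST}]\label{thm:ST}
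Let $\cL$ be a $q$-uniform hypergraph and let $0<\zeta,\tau<1/2$. Suppose that $\tau<1/(200q\cdot q!^2)$ and $\Delta(\cL,\tau)\leq\zeta/(12q!)$. Then there is a family $\cC$ of subsets of $V(\cL)$ such that
\begin{itemize}
\item each independent set of $\cL$ lies in a member of $\cC$,
\item each member of $\cC$ spans at most $\zeta e(\cL)$ edges, and
\item $\log|\cC|\leq c(q)|V(\cL)|\tau\log(1/\zeta)\log(1/\tau)$, where $c(q)$ depends only on $q$.
\end{itemize}
\end{thm}

In the next two statements, $\cH$ is any hypergraph whose edges have between $2$ and $s$ vertices, $r^{(D)}$ stands for $r^{(D)}(\cH)$, and all constants depend only on $s$. A family of subsets of $S\subseteq V(\cH)$ is a \emph{container family for $S$} if each independent subset of $S$ lies in one of its members. We first show that a set somewhat larger than $r^{(D)}$ can be shrunk cheaply.

\begin{lem}\label{lem:step}
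There is a constant $K_0$ with the following property. Let $0<\varepsilon\leq1$ and $\varepsilon D\geq K_0$, and let $S\subseteq V(\cH)$ be a non-empty set with $|S|-r^{(D)}\geq\varepsilon|S|$. Then $S$ has a container family $\cC$ such that
\[\log_2|\cC|\leq K_0(\varepsilon D)^{-1/s}|S|\qquad\text{and}\qquad|C|\leq\left(1-\frac\varepsilon{2s^2}\right)|S|\quad\text{for all }C\in\cC.\]
\end{lem}

\begin{proof}
We may assume that $K_0\geq s$, so $t:=\lfloor D/s\rfloor\geq D/(2s)$. Let $\cL$ be a maximal collection of edges of $\cH$ inside $S$ such that any two share at most one vertex and every vertex has degree at most $t$. Let $U$ be the set of vertices of degree exactly $t$.

By maximality, every edge of $\cH$ inside $S\setminus U$ shares two vertices with an edge of $\cL$, possibly itself. The pairs that lie in edges of $\cL$ form a graph of maximum degree at most $(s-1)t\leq D$. Hence $S\setminus U$ is $D$-sparse, and so $|U|\geq\varepsilon|S|$. It follows that $e(\cL)\geq\varepsilon t|S|/s$. For some $2\leq q\leq s$, the edges of $\cL$ of size $q$ therefore form a hypergraph $\cL'$ on $S$ with
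\[e(\cL')\geq\frac{\varepsilon t|S|}{s^2},\qquad\bar d(\cL')\geq\frac{\varepsilon D}{s^3},\qquad\Delta_i(\cL')\leq1\quad(2\leq i\leq q).\]

Let $\zeta:=1/4$ and
\[\tau:=\left(\frac{48\,s!\,2^{s^2}s^3}{\varepsilon D}\right)^{1/(s-1)}.\]
If $\varepsilon D$ is large enough, then $\tau<1/(200s\cdot s!^2)$ and
\[\Delta(\cL',\tau)\leq\frac{2^{s^2}}{\tau^{s-1}\bar d(\cL')}\leq\frac1{48\,s!}.\]
So Theorem~\ref{thm:ST} applies to $\cL'$. It gives a container family $\cC$ for $S$ with
\[\log_2|\cC|=O(|S|\tau\log(1/\tau))=O((\varepsilon D)^{-1/s}|S|).\]
For each $C\in\cC$, at least $3e(\cL')/4$ edges of $\cL'$ meet $S\setminus C$. All degrees are at most $t$, so $|S\setminus C|\geq3e(\cL')/(4t)\geq\varepsilon|S|/(2s^2)$.
\end{proof}

We now iterate, using larger values of $D$ on larger sets. Let $\beta:=1/(6s)$.

\begin{prop}\label{prop:containers}
Let $R>0$ and suppose that $r^{(D)}\leq RD^\beta$ for all $D\geq1$. Then, for every $D\geq1$, the set $V(\cH)$ has a container family $\cC$ such that
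\[\log_2|\cC|=O(RD^{-\beta})\qquad\text{and}\qquad|C|\leq r^{(D)}+O(RD^{-\beta})\quad\text{for all }C\in\cC.\]
Consequently, $\cH$ has at most $2^{r^{(D)}+O(RD^{-\beta})}$ independent sets.
\end{prop}

\begin{proof}
It suffices to treat $D\geq D_0$ for a large constant $D_0$. Indeed, the family obtained for $D_0$ has $2^{O(R)}$ members, each of size $O(R)$, so it also serves for smaller $D$. Define
\[x_0:=2RD^\beta,\qquad x_1:=r^{(D)}+D^{-2\beta}x_0,\qquad\phi(x):=D^{-2\beta}\min\{1,(x_0/x)^2\}.\]
We claim that there is a constant $K_1$ such that every set $S$ of size $x>x_1$ has a container family $\cC$ whose members have size at most $x'$, for some $0<x'<x$, and for which
\begin{equation}\label{eq:cost}
\log_2|\cC|\leq K_1\phi(x)(x-x').
\end{equation}
In both of the cases below we use Lemma~\ref{lem:step} and take $x':=(1-\varepsilon/(2s^2))x$.

Suppose first that $x\leq x_0$. Then $x-r^{(D)}\geq D^{-2\beta}x$, so the lemma applies with $\varepsilon=D^{-2\beta}$. It gives
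\[\frac{\log_2|\cC|}{x-x'}=O\left(\varepsilon^{-1}(\varepsilon D)^{-1/s}\right)=O\left(\varepsilon^{-2}D^{-6\beta}\right)=O(\phi(x)).\]
Suppose next that $x>x_0$. Put $D':=(x/(2R))^{1/\beta}\geq D$. By hypothesis $r^{(D')}\leq x/2$, so the lemma applies with $\varepsilon=1/2$ and with $D'$ in place of $D$. It gives
\[\frac{\log_2|\cC|}{x-x'}=O\left((D')^{-1/s}\right)=O\left(D^{-6\beta}(x_0/x)^6\right)=O(\phi(x)).\]
This proves the claim.

As $\phi$ is non-increasing, the right side of~\eqref{eq:cost} is at most $K_1\int_{x'}^x\phi$. A set of size at most $x_1$ can serve as its own container. By induction on $|S|$, every set $S$ therefore has a container family whose members have size at most $x_1$ and for which
\[\log_2|\cC|\leq K_1\int_0^{|S|}\phi\leq2K_1D^{-2\beta}x_0=4K_1RD^{-\beta}.\]
Take $S=V(\cH)$ and note that $x_1=r^{(D)}+2RD^{-\beta}$. The last assertion follows by counting the subsets of the containers.
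\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:grid}]
Let $\cH_n$ be the hypergraph of lines, with $s=k$, or the hypergraph of copies of $X$, with $s=|X|$. In both cases $a(n)\geq2^{r(n)}$. By Lemma~\ref{lem:hash}(b), Proposition~\ref{prop:containers} applies with $R=O(r(n))$. Thus, for all $n$ and all $D\geq1$,
\begin{equation}\label{eq:count}
\log_2a(n)\leq r^{(D)}(n)+O(D^{-\beta}r(n)).
\end{equation}
Taking $D=1$ and using Lemma~\ref{lem:hash}(b) again gives $a(n)=2^{O(r(n))}$.

For~\eqref{eq:main}, take $D=\sqrt{n/m}$. Lemma~\ref{lem:faces} gives $r^{(D)}(n)\leq(1+1/D)k^{n-m}c_{m,k}$. Partitioning the cube into $m$-dimensional faces shows that $c_{n,k}\leq k^{n-m}c_{m,k}$. Since $1/D\leq D^{-\beta}=(m/n)^{1/(12k)}$, inequality~\eqref{eq:main} follows from~\eqref{eq:count}.

Finally, $g_j=O(\sqrt j)$ by Lemma~\ref{lem:hash}(a), so Lemma~\ref{lem:stronger} applies with $\theta_j:=\log(j+1)/\sqrt j$. Let $N$ be the resulting set. For large $n\in N$, take $D=(\log n)^{1/\beta}$. Then $\log(4D^5L(n))=O(\log\log n)$, and~\eqref{eq:stronger} becomes
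\[r^{(D)}(n)\leq\left(1+O\left(\frac{(\log\log n)^2}{\sqrt{\log n}}\right)\right)r(n).\]
Substituting this into~\eqref{eq:count} completes both proofs.
\end{proof}

For a general pattern Lemma~\ref{lem:hash} is not available. Its place is taken by the fact that~\eqref{eq:stronger} holds for all $D$ simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\lambda_j:=\log_2(4L(2^j))$. For either kind of pattern, the assumption on $\delta$ gives $(1+g_j)\lambda_j=o(j)$. Define
\[\rho_j:=\sup_{i\geq j}\sqrt{\frac{(1+g_i)\lambda_i}i},\qquad\theta_j:=\frac{\rho_j}{\lambda_j}.\]
Both sequences are positive and non-increasing, and tend to zero. Also $g_j/(j\theta_j)\leq\rho_j$, so Lemma~\ref{lem:stronger} provides a set $N$ of logarithmic density one. For $n\in N$, with $j=\lceil\log_2n\rceil$ and $r=r(n)$, we have
\[r^{(D)}(n)\leq\left(1+\frac1D\right)2^{\rho_j}D^{5\theta_j}r\qquad\text{for all }D\geq1.\]
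For large $n$ the right side is at most $4rD^\beta$, so Proposition~\ref{prop:containers} applies with $R=4r$. Take $D=1/\theta_j$. Then $D\to\infty$ and $D^{5\theta_j}\to1$. We obtain a container family for $V_n$ with $2^{o(r)}$ members, each of size at most $(1+o(1))r$. This proves (a).

For (b), note that $r\to\infty$, fix $\gamma>0$, and assign to each independent set $A$ a container $C\supseteq A$. We discard three kinds of sets.
\begin{itemize}
\item At most $2^{(1-\gamma+o(1))r}$ sets have $|C|<(1-\gamma)r$.
\item At most $2^{(1+o(1))r}(1-2^{-s})^{\gamma r}$ sets have a container that contains at least $\gamma r$ disjoint edges, since $A$ contains none of these edges.
\item At most $2^{(1+o(1))r}e^{-\gamma^2r}$ sets satisfy $\bigl||A|-|C|/2\bigr|\geq\gamma r$, by Hoeffding's inequality.
\end{itemize}
Each of these numbers is $o(2^r)$, and hence $o(a(n))$. Every remaining set has size within $(2\gamma+o(1))r$ of $r/2$. Deleting from its container the vertices of a maximal family of disjoint edges leaves an independent set $B$ with $|B|\geq(1-(s+1)\gamma)r$ and $|A\setminus B|\leq s\gamma r$. Letting $\gamma$ tend to zero sufficiently slowly proves (b).
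\end{proof}

The containers also determine the extremal number of a random subset, up to a factor $1+o(1)$, in terms of the unknown $r(n)$.

\begin{cor}\label{cor:random}
Let $\cH_n$ be as in Lemma~\ref{lem:hash}, and let $p_0:=\exp(-\sqrt{\log n}/(\log\log n)^2)$. Form $W\subseteq V_n$ by keeping each vertex independently with probability $p\geq p_0$. As $n\to\infty$ through a set of logarithmic density one, the largest independent subset of $W$ has size $(1+o(1))p\,r(n)$ with probability $1-o(1)$.
\end{cor}

\begin{proof}
Use the set $N$ from the proof of Theorems~\ref{thm:main} and~\ref{thm:grid}, and take $D=p_0^{-2/\beta}$. Then $\theta_j\log(4D^5L(n))=o(1)$, so $r^{(D)}(n)\leq(1+o(1))r(n)$ by~\eqref{eq:stronger}. Proposition~\ref{prop:containers} gives $2^{O(p_0^2r(n))}=2^{o(pr(n))}$ containers, each of size at most $(1+o(1))r(n)$. By Lemma~\ref{lem:hash}(a), $pr(n)\to\infty$. For fixed $\gamma>0$, Chernoff's inequality shows that a given container has more than $(1+\gamma)pr(n)$ points in $W$ with probability $e^{-\Omega(pr(n))}$. A union bound gives the upper bound. For the lower bound, intersect $W$ with a fixed maximum independent set.
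\end{proof}

\appendix

\section{A Behrend-type construction on the circle}\label{app}

The argument is Behrend's~\cite{Behrend}. We give the details because we need one set that works for all $K$-convex equations.

\begin{proof}[Proof of Lemma~\ref{lem:Behrend}]
For (a), a single point suffices when $Q$ is bounded, so assume that $Q$ is large. Let $t:=\lceil\sqrt{\log Q}\rceil$ and $M:=\lfloor Q^{1/t}/K\rfloor\geq Q^{1/t}/(2K)$. The squared Euclidean norm takes at most $tM^2$ values on $\{0,\dots,M-1\}^t$. Hence some sphere centred at the origin contains a set $Y$ of at least $M^{t-2}/t$ of these vectors. Define
\[B_0:=\left\{1+\sum_{i=1}^ty_i(KM)^{i-1}:y\in Y\right\}\subseteq[Q].\]
Then
\[|B_0|\geq\frac Q{t(2K)^tQ^{2/t}}\geq Q\exp\left(-O(\sqrt{\log Q})\right).\]
Take a solution in $B_0$ of a $K$-convex equation and subtract $1$ from each variable. Neither side of the equation produces a carry in base $KM$, so the digit vectors satisfy the same equation. A point of a sphere is not a proper convex combination of two distinct points of that sphere, so the solution is constant.

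For (b), associate with each $w\in B_0$ the arc
\[\left\{\frac{w+\xi}{2KQ}:0\leq\xi<\frac1K\right\}\subseteq\T.\]
These arcs are disjoint and have length $1/(2K^2Q)$, so their union has the required measure once $c$ is increased. Suppose that three points of the union, with parameters $(w_i,\xi_i)$, satisfy a $K$-convex equation in $\T$. Then
\[\bigl(aw_1+bw_3-(a+b)w_2\bigr)+\bigl(a\xi_1+b\xi_3-(a+b)\xi_2\bigr)\]
is a multiple of $2KQ$. Its absolute value is less than $K(Q+1)\leq2KQ$, so it is zero. The first bracket is an integer and the second has absolute value less than $1$, so the first bracket vanishes. By (a), $w_1=w_2=w_3$, and the three points lie in one arc.
\end{proof}

\end{document}
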